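\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\cH{{\mathcal H}}
\def\ex{\mathrm{ex}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{const}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Exact bounds for 2-connected uniform hypergraphs with no long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum number of edges in an $n$-vertex 2-connected $r$-uniform hypergraph with no Berge cycle of length at least $k$ was known for $k\ge 2r+2$ and large $n$. We determine it for all $n\ge k\ge 2r+1$, apart from finitely many triples $(n,k,r)$. It is the largest of three explicit numbers, and for small $n$ it depends on $n$ modulo $r-1$. For $r+10\le k\le 2r$ we determine it for every $n\geq k$ up to an additive error of at most $\binom k2$. The error vanishes for small $n$ and, if $k\le 2r-2$, for all $n$ in certain residue classes. For large $n$ these estimates hold whenever $\max\{7,r+1\}\le k\le 2r$.
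\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

An {\em $r$-graph} is a simple $r$-uniform hypergraph. Throughout, $r\ge3$ and $t=\lfloor (k-1)/2\rfloor$. The {\em incidence graph} $I$ of an $r$-graph $\cH$ joins each edge of $\cH$ to the vertices it contains. We call the elements of $I$ {\em nodes}; the words vertex and edge refer to $\cH$, and the edges of auxiliary graphs are called {\em pairs}. The length of a path $P$ in $I$ is $\|P\|$. A {\em Berge cycle of length $\ell$} is a cycle of length $2\ell$ in $I$, and $\cH$ is {\em 2-connected} if $I$ is. Let $\ex(n,k,r)$ be the maximum number of edges in an $n$-vertex 2-connected $r$-graph with no Berge cycle of length at least $k$.

\begin{definition}
A {\bf bridge} of a set $X$ of nodes is a component $D$ of $I-X$. Its {\bf attachments} are its neighbors in $X$. It has $m(D)$ edges and $p(D)$ vertices. For an edge $e$ of $D$, the {\bf trace} of $e$ is $\bar e=e\cap D$, and $S_e=e\setminus D$. An {\bf ear} of $D$ is a path between two distinct attachments with nonempty interior in $D$. Its {\bf order} is the number of its interior vertices.
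\end{definition}

If $\cH$ is 2-connected and $|X|\ge2$, then every node and every incidence of $D$ lies on an ear.

\subsection{Graphs without long cycles}

Erd\H os and Gallai~\cite{EG} bounded the size of a graph with no long cycle, and Kopylov~\cite{Kopy} found the exact bound for 2-connected graphs. We use the structure given by his proof (see also \cite[Section 4]{FKL}), and a theorem of Fan.

\begin{thm}[Kopylov~\cite{Kopy}]\label{kopy}
Let $G$ be a 2-connected graph with at least $k\ge5$ vertices and no cycle of length at least $k$. Then $G$ is $t$-degenerate, or there is a set $K$ with $t+2\le |K|\le k-2$ such that the vertices outside $K$ can be deleted one by one, each having degree at most $k-|K|$ when it is deleted.
\end{thm}

\begin{thm}[Fan~\cite{Fan}]\label{fan}
If $C$ is a longest cycle of a 2-connected graph $G$, then the vertices of each component of $G-C$ have average degree at most $|C|/2$ in $G$.
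\end{thm}

\subsection{Hypergraphs without long Berge cycles}

Without a connectivity assumption, long Berge cycles are treated in \cite{EGMSTZ,FKL1,FKL2,GLSZ,KL}. F\"uredi, Kostochka and Luo~\cite{FKL} proved a sharp analogue of Kopylov's bound for 2-connected Sperner families of sets of size at most $r$. For $r$-graphs it gives the following.

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL}]\label{old}
If $k\ge4r$ and $n$ is large, then $\ex(n,k,r)=\binom{k-t}{r}+(n-k+t)\binom{t}{r-1}$.
\end{thm}

Here $n$ has to exceed roughly $2^{r-1}k/r$, and they asked for the exact value for smaller $n$ and all $k>r$. Zhao, Gerbner and Zhou~\cite{ZGZ} extended Theorem~\ref{old} to $k\ge 2r+2$, again for large $n$. Li and Luo~\cite{LL}, who completed the corresponding problem for Berge paths in large connected hypergraphs, point out that no exact value is known for $k\le 2r+1$ and raise this question.

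\section{Results}

\subsection{The bounds}

Let $\epsilon=k-2t-1\in\{0,1\}$ and $N=n-k+3$. Define
\begin{align*}
M_2&=\begin{cases}\binom{k-2}{r}+2\left\lceil\frac{N-1}{r-1}\right\rceil&\text{if $N\le r$ or $r-1$ divides $N-1$,}\\ 0&\text{otherwise,}\end{cases}\\
M_3&=\begin{cases}\binom{k-3}{r}+3N&\text{if } r=3,\\ \binom{k-3}{r}+\max\left\{4,\ 3\left\lfloor\frac{N}{r-1}\right\rfloor,\ 2\left\lfloor\frac N{r-2}\right\rfloor\right\}&\text{if } r\ge4,\end{cases}\\
M_*&=\begin{cases}\binom{k-t}{r}+(n-k+t)\binom t{r-1}&\text{if } k\ge2r+1,\\ t\left\lfloor\frac{n-2}{r-1}\right\rfloor+\epsilon&\text{if } k\le 2r,\end{cases}
\end{align*}
and let $M=\max\{M_2,M_3,M_*\}$. Our main result is:

\begin{thm}\label{main}
Let $n\ge k\ge 2r+1$. If $k\ge\min\{2r+3,r+10\}$, then $\ex(n,k,r)=M$. For the eleven remaining pairs $(k,r)$ we have $\ex(n,k,r)=M_*$ when $n$ is large.
\end{thm}

In particular, Theorem~\ref{old} holds for $k=2r+1$. (It is remarked in \cite{ZGZ} that the extremal $r$-graph is not 2-connected for $k\le2r+1$, but for $k=2r+1$ it is.)

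For $k\le 2r$ let $\Delta=r-1-t$, let $q$ be the remainder of $n-2$ modulo $r-1$, and put
\[
\eta=\max\{0,q-\Delta\}\quad\text{if } k\le 2r-2,\qquad \eta=\tbinom k2\quad\text{if } k\in\{2r-1,2r\}.
\]

\begin{thm}\label{second}
Let $\max\{7,r+1\}\le k\le 2r$. If $n$ is large, then $M_*\le \ex(n,k,r)\le M_*+\eta$. If $k\ge r+10$, then for every $n\ge k$,
\[
M\le \ex(n,k,r)\le\max\{M_2,M_3,M_*+\eta\}.
\]
\end{thm}

For $k\le 2r-2$ we have $\eta<t$, and $\eta=0$ for $r-t$ of the $r-1$ values of $q$. Also, if $r+10\le k\le 2r$, then $\ex(n,k,r)=M$ for all $k\le n\le\binom{k-3}{r}-\binom k2$.

\subsection{Constructions}

\begin{const}[\cite{FKL}]\label{c1}
Let $r\le a\le t$. Take a complete $r$-graph on $k-a$ vertices and fix $a$ of them. Add $n-k+a$ vertices, each forming an edge with every $r-1$ of the fixed vertices.
\end{const}

This gives $M_*$ for $k\ge2r+1$ and $M_3$ for $r=3$. The other bounds use two building blocks. Twins of size $r-1$ appear in \cite{FKL}, and blocks sharing two vertices also appear in \cite{LL}.

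\begin{const}\label{c2}
A {\bf twin of size $p\le r-1$} on a set $K$ consists of a new $p$-set $Z$ and two edges $Z\cup T$, $Z\cup T'$, where $T\ne T'$ are subsets of $K$.

For $3\le j\le r+1$ and $0\le d\le r/2$, a {\bf $j$-gadget of size $r-1+d$} on $\{x,y\}$ is built from $(r-1)$-sets $A,B$ of new vertices with $|A\cup B|=r-1+d$. Its edges are $A+x$, $B+y$ and $j-2$ further $r$-subsets of $A\cup B\cup\{x,y\}$, one of which contains $A\triangle B$.
\end{const}

Adding a twin or a gadget preserves 2-connectivity. A cycle not contained in a twin uses at most one new vertex of it. Note that gadgets of any total size $n'\ge 2(r-1)$ can be chosen so that there are $\lfloor n'/(r-1)\rfloor$ of them.

For $M_2$, add to a complete $r$-graph on $k-2$ vertices either a single twin, or twins of size $r-1$ on the same two vertices. For $M_3$ with $r\ge4$, add to a complete $r$-graph on $k-3$ vertices one of the following: two twins, if $N\le 2r-3$; $\lfloor N/(r-1)\rfloor$ 3-gadgets on the same two vertices, if $N\ge 2r-2$; or $\lfloor N/(r-2)\rfloor$ twins of sizes $r-2$ and $r-1$ on the same three vertices, if $\lfloor N/(r-2)\rfloor>\lfloor N/(r-1)\rfloor$. In each case a Berge cycle has length at most $\max\{k-1,6\}$.

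For $M_*$ with $k\le 2r$ and $n\ge2r$, take $\lfloor (n-2)/(r-1)\rfloor$ gadgets on $\{x,y\}$, one with $t+\epsilon$ edges and the rest with $t$ edges. A cycle uses edges of at most two of them. For $n<2r$ we have $M_*<M_3$ whenever $k\ge r+10$. This proves all the lower bounds.

\section{Proof outline}

From now on $\cH$ is an $n$-vertex 2-connected $r$-graph with no Berge cycle of length at least $k$, and $n\ge k$.

In Section 4 we encode $\cH$ by a graph and make this graph 2-connected by gluing its blocks. In Section 5 we show that $e(\cH)\le\max\{M_2,M_3\}$ if some set of $k-3$ or more vertices behaves like a clique. Section 6 combines these facts with Theorem~\ref{kopy} to prove Theorem~\ref{main}.

For $k\le 2r$ a large extremal $r$-graph has about $tn/(r-1)\le n$ edges, and the graph loses too much information. Instead, in Section 7 we bound the density of each bridge of a longest cycle in terms of its ears. Section 8 proves Theorem~\ref{second}.

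\section{Reduction to graphs}

Part (a) of the first lemma is the red--blue decomposition of \cite{FKL1,GMP}.

\begin{lemma}\label{rb}
For every $r$-graph there are a set $R$ of its edges and a graph $G$ on its vertex set, in which the pairs are represented by distinct edges containing them, such that:

{\rm(a)} $G$ consists of {\em red} pairs, which are all the pairs lying in edges of $R$ and are represented by edges of $R$, and {\em blue} pairs, whose representatives are exactly the edges outside $R$;

{\rm(b)} every block of the graph formed by the red pairs has minimum degree at least $r+1$.
\end{lemma}

\begin{proof}
Let $\partial R$ be the set of pairs lying in edges of $R$. Choose $R$ minimal among the sets maximizing $|R|-|\partial R|$. By maximality and Hall's theorem, the edges outside $R$ can be matched to pairs outside $\partial R$. By minimality, for every nonempty $\Pi\subseteq\partial R$ more than $|\Pi|$ edges of $R$ contain a pair of $\Pi$. This gives (a). Taking for $\Pi$ the $d$ red pairs at a vertex within one block, we get $\binom d{r-1}>d$, so $d\ge r+1$.
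\end{proof}

Apply the lemma to $\cH$. Call the edges of $R$ and the blue pairs {\em carriers}. They form an antichain of $e(\cH)$ cliques of $G$. Put
\[
\mu(d)=\max\left\{d,\tbinom d{r-1}\right\},\qquad \beta(n,d)=\tbinom{k-d}{r}+(n-k+d)\mu(d).
\]
By the LYM inequality, a vertex of degree at most $d$ lies in at most $\mu(d)$ carriers, and a set of $s\ge r+2$ vertices contains at most $\binom sr$ carriers. The function $\beta(n,d)$ is convex in $d$ for $\max\{0,k-n\}\le d\le k$, since $\mu$ is convex and increasing.

Suppose $G$ is not a forest, and let $B_1,\dots,B_J$ be its blocks with at least three vertices. In $B_j$ choose distinct $x_j,y_j$ so that the length $L_j$ of a longest $x_j,y_j$-path is as small as possible. Form $G^*$ from disjoint copies of these blocks by identifying all $x_j$ into a vertex $x$ and all $y_j$ into a vertex $y$. Keep the carriers in these blocks, except that for $J\ge2$ we discard the blue carriers $x_jy_j$. The kept carriers form an antichain. Let $w(K)$ count those contained in $K\subseteq V(G^*)$, and let $n^*=|V(G^*)|$.

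\begin{lemma}\label{glue}
The graph $G^*$ is 2-connected and has no cycle of length at least $k$. Moreover, $e(\cH)\le w(V(G^*))+2(n-n^*)$, and the factor 2 can be replaced by 1 if $J=1$.
\end{lemma}

\begin{proof}
If $G$ has $J_0$ blocks with two vertices, then $n-n^*\ge J_0+J-1$. This gives the inequalities. Clearly $G^*$ is 2-connected, and cycles within one block are Berge cycles. So it suffices to find a Berge cycle of length at least $L_1+L_2$.

The vertices of $B_j$ and the representatives of its pairs form a subdivision $\hat B_j\subseteq I$. Two nodes of $\hat B_j$, of which $s$ are edges, are joined in $\hat B_j$ by a path of length at least $2L_j-s$. Indeed, move each edge to an adjacent vertex so that the two vertices are distinct, take a longest path between them, and extend or shorten it by one step at each moved end. There are two disjoint paths in $I$ between $\hat B_1$ and $\hat B_2$, one of them trivial if the blocks share a vertex. The length of each is at least the number of its ends that are edges. Together we get a cycle of length at least $2L_1+2L_2$ in $I$.
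\end{proof}

We also need a form of P\'osa's theorem~\cite{Posa}.

\begin{lemma}\label{posa}
Let $1\le a<t$, let $\Gamma$ be a graph on $k-a$ vertices, and let $L$ be a linear forest with at most $a$ pairs on the same vertices. If $\Gamma\cup L$ has no hamiltonian cycle containing $L$, then for some $a<d\le t$ there are $d-a$ vertices of degree at most $d$ in $\Gamma$.
\end{lemma}

\begin{proof}
Add pairs to $\Gamma\cup L$ as long as no such cycle appears. Nonadjacent $u,v$ are then joined by a hamiltonian path containing $L$. If $d(u)+d(v)\ge k$, this path can be closed by a crossing at $a+1$ places, one of which is not in $L$. So $d(u)+d(v)\le k-1$. Take $u,v$ with the largest sum and $d=d(u)\le d(v)$. Then $d\le t$, and $v$ has at least $d-a$ non-neighbors, each of degree at most $d$. If $d\le a$, use $u$ and $a+1$ instead.
\end{proof}

\section{Sets with short ears}

A bridge of a vertex set is a {\em twin} if it has exactly two edges; both then contain all its vertices. It is a {\em star} if one edge contains all its vertices and the other edges have pairwise disjoint traces.

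\begin{lemma}\label{short}
Let $K$ be a set of at least two vertices in a 2-connected $r$-graph, and let $D$ be a bridge of $K$.

{\rm(i)} If $p(D)\ge2$ and all ears of $D$ have order at most 1, then $D$ is a twin.

{\rm(ii)} Suppose $p(D)\ge3$, all ears of $D$ have order at most 2, and no two edges have the same one-element trace. Then $m(D)\le3$, or $D$ is a star, or $m(D)=2j+1$ and $p(D)\ge j(r-1)$ for some $j$.
\end{lemma}

\begin{proof}
We prove (ii) in the appendix. In (i), every incidence lies on an ear of order 1, so every edge meets $K$. Suppose $m(D)\ge3$. Since $D$ is connected and each vertex lies in two edges, $D$ contains a path $f,z,e,z',f'$. It does not extend to an ear, so $S_f=S_{f'}=\{u\}$ for some $u$. If $z''\in\bar f'\setminus e$, then $z''$ lies in an edge $g$ meeting $K-u$, and $u,f,z,e,z',f',z'',g$ extends to an ear of order 3. So $\bar f'\subseteq \bar e$, and likewise $\bar f\subseteq\bar e$. As $|\bar e|\le r-1$, this gives $f=f'$, a contradiction.
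\end{proof}

An {\em $a$-system} for $K$ is a family of at most $a$ internally disjoint ears of positive order, of total order at least $a$, whose pairs of ends are distinct and form a linear forest.

\begin{lemma}\label{clique}
Let $k\ge r+5$ and $1\le a\le3$. If a set $K$ of $k-a$ vertices of $\cH$ has no $a$-system, then $e(\cH)\le\max\{M_2,M_3\}$.
\end{lemma}

\begin{proof}
We may add all $r$-subsets of $K$ to $\cH$, since the proof uses only 2-connectivity and the absence of an $a$-system. We consider only bridges that contain a vertex. A 1-system always exists.

Let $a=2$. By Lemma~\ref{short}(i), each bridge is a twin or has a single vertex. If there is only one bridge, it is a twin and $n-k+2\le r-1$. Otherwise all ears of order 1 have the same two ends, so all bridges are twins of size $r-1$. In both cases $e(\cH)\le M_2$.

Let $a=3$. By the previous case we may assume that $K+z$ has a 2-system for each $z\notin K$. We use the following observation.

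\smallskip
$(*)$ {\em Given two distinct subsets of $K$ of equal size at least 3, or four distinct 2-subsets, every linear forest with at most two pairs can be enlarged by a pair $uv$ with $u$ and $v$ taken from different sets.}
\smallskip

Indeed, all but at most one of the forbidden pairs contain a fixed vertex, while the available pairs avoiding that vertex cover at least three vertices.

Now each $z\notin K$ is the trace of at most one edge if $r\ge4$, and of at most three edges if $r=3$. Otherwise these edges cover at least four vertices of $K$, and a 2-system for $K+z$ yields a 3-system for $K$. If two of its ears end at $z$, join them. If one does, prolong it through one of these edges. If none does, add an ear through $z$ by $(*)$.

Suppose some bridge has an ear of order 2, with ends $x,y$, and there is a second bridge. Then all ears of positive order in the other bridges, and hence all ears of order 2, have ends $x,y$. In particular, the first and last edges of an ear of order 2 meet $K$ only in $\{x,y\}$.

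{\bf Case 1:} $r=3$. We show that $m(D)\le3p(D)$ for every bridge, which gives $e(\cH)\le M_3$. This is clear unless $D$ has an ear $\pi$ of order 2. If $p(D)=2$, then there is a second bridge. So every edge of $D$ except the middle edge of $\pi$ meets $K$ only in $\{x,y\}$, and $m(D)\le5$. Let $p(D)\ge3$. A vertex that is the trace of two edges lies on $\pi$, or else there is a 3-system. So by deleting at most four edges we keep each one-element trace exactly once, and this preserves 2-connectivity. Lemma~\ref{short}(ii) gives $m(D)\le p(D)+5\le3p(D)$.

{\bf Case 2:} $r\ge4$. Now each bridge has at least two vertices. Suppose there is only one bridge. By Lemma~\ref{short}(ii), either $e(\cH)\le M_3$, or the bridge is a star. In the latter case $N\le r$ and $e(\cH)\le\binom{k-3}r+r+1\le M_2$.

Suppose there are several bridges and some ear has order 2. Then each bridge has at least $r-1$ vertices. A star with four or more edges has a non-central edge with trace of size at most $r/3<r-2$, and so has an ear of order 2 with an end outside $\{x,y\}$. This is impossible. By Lemma~\ref{short}, every bridge satisfies $m(D)\le3\lfloor p(D)/(r-1)\rfloor$, so $e(\cH)\le M_3$.

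Finally, suppose the bridges are $j$ twins. If $j\le2$, they have at most 4 edges. If all have size at least $r-2$, then $2j\le2\lfloor N/(r-2)\rfloor$. Otherwise $(*)$ applies to one twin, and forces the other $j-1\ge2$ to have the same two attachments. They then have size $r-1$, and $2j\le3(j-1)\le3\lfloor N/(r-1)\rfloor$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Call $(k,r)$ {\em regular} if $k\ge\min\{2r+3,r+10\}$. Suppose that $e(\cH)>M$ in the regular case, and that $n$ is large and $e(\cH)>M_*$ otherwise. Note that $M_*=\beta(n,t)>n$, so $G$ is not a forest. In the regular case $t\ge4$, $k\ge r+6$ and $\mu(t)\ge6$, and we claim that
\begin{equation}\label{num}
\beta(n,4)\le M\ \text{ if } r=3,\qquad \beta(n,4)+6\le M\ \text{ if } r\ge4.
\end{equation}
For $r=3$ this is convexity, as $M_3=\beta(n,3)$. Let $r\ge4$, so that $t\ge5$, and put $A=\binom{k-4}r$, $B=\binom{k-4}{r-1}$ and $n'=n-k+4$. Then $\beta(n,4)=A+4n'$ and $M_3\ge A+B+4$, so we may assume $n'+1>B/4$. Hence
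\[
M_*\ge\mu(t)(n'+1)+2\ge4n'+6+(\mu(t)-4)B/4 .
\]
It remains to check that $(\mu(t)-4)/4\ge A/B=(k-3-r)/r$. If $t=r$, then $r\ge8$ and $A/B<1$. If $t=r+j$ with $j\ge1$, then $\mu(t)\ge\binom{j+4}3\ge2j+7$ and $A/B\le1+(2j-1)/4$. This proves (\ref{num}). Also, if $k=2r+1$ is regular, then $r\ge9$ and $M_3\ge\binom{2r-2}{r}\ge3r^3$.

\medskip
{\bf Case 1:} $n^*\ge k$ and $G^*$ is $t$-degenerate. If $k\ge2r+2$, delete vertices of degree at most $t$ until $k-t\ge r+2$ remain. By Lemma~\ref{glue}, $e(\cH)\le\beta(n,t)$, a contradiction.

Let $k=2r+1$. By Lemma~\ref{rb}(b) there are no red pairs. Let $C$ be a longest cycle of $G^*$, of length $c\le2r$. By Theorem~\ref{fan}, a component $W$ of $G^*-C$ meets at most $r|W|-(|W|-1)$ pairs. If $s$ of these components are single vertices of degree $r$, then
\[
r(n-r)+1<e(\cH)\le\tbinom c2+r(n-c)-\tfrac12(n-c-s)\le rn-\tfrac12(n-s).
\]
Thus $s>n-2r^2$. Also $n\ge3r^2$; in the regular case this follows from $rn>M_3$. Each of the $s$ vertices is adjacent to every second vertex of $C$, so $r+2$ of them have the same neighborhood $S$. Dropping one of them to avoid the pair $xy$, we get a copy of $K_{r,r+1}$. It is 3-connected, so it lies in one block of $G$.

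Call each of its $r+1$ vertices outside $S$, together with the representatives of its $r$ pairs, a {\em spider}. An ear of order at least 2 for $S$ that avoids $r-1$ spiders would give a Berge cycle of length at least $r+(r-1)+2=k$. If two spiders were in the same bridge of $S$, a shortest path between two spiders would extend to such an ear. So the spiders lie in distinct bridges, and all ears have order at most 1. By Lemma~\ref{short}(i), every bridge with a vertex satisfies $m(D)\le r\,p(D)$. So $e(\cH)\le1+r(n-r)=M_*$, a contradiction.

\medskip
{\bf Case 2:} otherwise. Take $K=V(G^*)$ if $n^*<k$, and take $K$ from Theorem~\ref{kopy} if $n^*\ge k$. Put $a=k-|K|$.

If $n^*\ge k$, then $2\le a\le t$ and $e(\cH)\le w(K)+(n-|K|)\mu(a)\le\beta(n,a)$. If $n^*<k$, then $e(\cH)\le w(K)+2(n-|K|)$. For large $n$ both bounds are at most $M_*$, so we are in the regular case. If $n^*\le k-4$, add $k-4-n^*$ vertices with two blue pairs each to see that $e(\cH)\le\beta(n,4)$. By (\ref{num}) and convexity we conclude that $a\le3$. By Lemma~\ref{rb}(b), $K$ contains all edges of $R$. Unless $a=1$ and $J\ge2$, we also have
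\begin{equation}\label{inv}
e(\cH)\le w(K)+a(n-|K|)+\tbinom a2 .
\end{equation}

Let $G_K$ consist of the pairs lying in carriers contained in $K$. If $K$ meets two blocks outside $\{x,y\}$, then Lemma~\ref{posa} applies to $G_K$, with $L=\{xy\}$ if $x,y\in K$ and $L=\emptyset$ otherwise. This covers the case $a=1$, $J\ge2$.

Otherwise $K$ lies in one block, and $G_K\subseteq G$. By Lemma~\ref{clique}, $K$ has an $a$-system. It has at most $n-|K|+a$ edges, none of them in $R$. Delete from $G_K$ the blue pairs that they represent. Lemma~\ref{posa} applies to the remaining graph and the forest of ends, since otherwise $\cH$ has a Berge cycle of length at least $|K|+a=k$.

In either case, delete the $d-a$ vertices given by Lemma~\ref{posa}. We obtain a set $K'$ of size $k-d$, where $a<d\le t$, such that
\[
e(\cH)\le w(K')+(d-a)\mu(d)+(a+1)(n-k+a)+\tbinom{a+1}2 .
\]
If $d\le3$, then $K'$ still contains all edges of $R$ and satisfies (\ref{inv}) with $d$ in place of $a$, and we repeat the step. So we may assume $d\ge4$.

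If $k=2r+1$ and $d=t$, then $e(\cH)\le2r^2+4n$. This is less than $M_*$ for $n\ge3r^2$ and less than $M_3$ otherwise. In all other cases $k-d\ge r+2$, so
\[
e(\cH)\le\beta(k-a,d)+(a+1)(n-k+a)+\tbinom{a+1}2 .
\]
By convexity we may take $d\in\{4,t\}$. Since $n-k+a\ge a$, the right side is at most $\beta(n,d)$ if $\mu(d)\ge6$, and at most $\beta(n,4)+6$ if $d=4$. This contradicts (\ref{num}). \qed

\section{The density of a bridge}

\subsection{Paths between two terminals}

Call a function $\gamma$ on the positive integers {\em admissible} if it is nonnegative, nondecreasing and subadditive. The next lemma is a density version of the Erd\H os--Gallai theorem on paths between two vertices~\cite{EG}; compare~\cite{Fan}.

\begin{lemma}\label{net}
Let $x$ be a node, $Y$ a set of nodes not containing $x$, and $D$ a bridge of $Y+x$ that is attached to $x$ and has at least two edges. If $x$ is a vertex, let $\kappa=0$ and $S=\{x\}$. If $x$ is an edge, let $\kappa=1$ and let $S$ be any set of vertices in $Y$. Let $\phi(j)=j+\kappa+\gamma(j)$ with $\gamma$ admissible. For an ear of $D$ from $x$ to $Y$, let $i$ be its number of interior edges, and let $\rho$ be 1 if its end in $Y$ is an edge and 0 otherwise. Suppose that every such ear with $i\ge1$ satisfies:

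{\rm(N1)} $\phi(i)\le r-\max\{\rho,1-\kappa\}$;

{\rm(N2)} $\phi(i)+\rho\le r+1-|S|$, provided that $S_e=S\ne\emptyset$ for some edge $e$ of $D$;

{\rm(N3)} $\phi(i)\le r-|S_e|$, provided that its last interior node is an edge $e$ with $S_e\ne S$.

\noindent Then $\phi(m(D))\le p(D)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be obtained from $I[D+x]$ by adding a node $y$ adjacent to the nodes of $D$ that have a neighbor in $Y$. Then $\Gamma+xy$ is 2-connected.

Consider disjoint paths $Q$ from $x$ to $x'$ and $Q'$ from $y$ to $y'$ in $\Gamma$. A {\em link} is an $x',y'$-path internally disjoint from them. A link is {\em long} if it has two interior edges, or has an interior edge and ends with a vertex followed by $y$. A {\em state} is a triple $(Q,Q',F)$, where $F$ is a nonempty set of edges, each interior to some link and not adjacent to any node of $Q'-y'$.

For a state, let $i$ be the number of edges of $D$ on $Q\cup Q'$. Let $A$ consist of the vertices of $D$ that lie in an edge of $F$ or on $Q-x'$, except for the second node of $Q'$. Put
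\[
\Psi=\phi(|F|+i)-|A|.
\]
Let $\rho^*=1$ if $Q'$ consists of $y$ and one vertex, and $\rho^*=0$ otherwise. The state is {\em exceptional} if $F=\{e\}$, $S_e=S\ne\emptyset$, $A\subseteq e$, $Q'$ contains no edge, and there is no long link. In that case $e$ is adjacent to $y'$.

We show that {\em $\Psi\le1$ for exceptional states and $\Psi\le0$ for all others}. The state with $Q=x$, $Q'=y$ and all edges of $D$ in $F$ then gives the lemma. We use induction on $|F|$, and then downward induction on $\|Q\|+\|Q'\|$. Since $\cH$ is simple, we have:
\begin{equation}\label{obs}
\text{if $S_e=S\ne\emptyset$, $e'\ne e$ and $\bar e'\subseteq\bar e$, then $S_{e'}\ne S$ and $e'$ meets $Y$.}
\end{equation}

Let $F=\{e\}$. If $S_e=\emptyset$, then $|A|\ge r-\rho^*$, and we use (N1). If $S_e\ne S$ and $S_e\neq\emptyset$, then $e$ meets $Y$, so $Q'=y$, and we use (N3). Let $S_e=S\ne\emptyset$. If $Q'$ contains an edge, then $S=\{x\}$ and $|A|\ge r-1$, and we use (N1). Otherwise $|A|\ge r-|S|-\rho^*$, while $\phi(i+1)+\rho^*\le r+1-|S|$ by (N2). We gain 1 in the first inequality if $A\not\subseteq e$, and in the second if there is a long link. From now on $|F|\ge2$.

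\medskip
{\bf Case 1:} $F$ meets two components of $\Gamma-Q-Q'$. Split $F$ into its part $F_1$ in one such component and the rest $F_2$. Subscripts refer to the states $(Q,Q',F_j)$. The set $A_1\cap A_2$ lies in $Q+y'$, and it can contain $y'$ only if $Q'$ contains an edge. So $|A_1\cap A_2|\le i+\kappa$. Also $\phi(|F|+i)\le\phi(|F_1|+i)+\phi(|F_2|+i)-i-\kappa$. Hence $\Psi\le\Psi_1+\Psi_2$.

So we may assume that $(Q,Q',\{e\})$ is exceptional, where $e$ is the only edge of $F$ in its component $W$.

{\em Case 1.1: $e$ has a vertex in $W$.} We insert $e$ into $Q$ or $Q'$. If $x'$ is an edge, take a link $x',z,e,y'$, and put $b=x'$ and $Z=z,x'$. Here $x'\ne x$, because otherwise $Q'=y$ and $\Gamma-Q-Q'=D$ is connected. Let $v$ be the node before $x'$ on $Q$.

If $x'$ is a vertex, then $x'\in e$. Take $z\in e\cap W$ and a path $Z$ avoiding $e$ from $z$ to $Q\cup Q'$, ending at $b$. As there is no long link, $b\notin\{x',y'\}$. Let $v$ be the first vertex after $b$ on its path.

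In both cases $v\in e$. Replace the segment between $b$ and $v$ by $b,Z,z,e,v$, and remove $e$ from $F$. If $b\in Q$, then $Q$ gains $d\ge1$ edges and $d$ vertices, one of which is $z\in A$. So $|A|$ grows by at most $d-1$, and $\Psi$ does not decrease. The new state is not exceptional, since no remaining edge of $F$ contains $z$. If $b=y\neq y'$, then $Q'$ gains an edge, and $A$ loses $z$ and gains at most $y'$. Again $\Psi$ does not decrease and the state is not exceptional.

{\em Case 1.2: $e$ has no vertex in $W$.} Then $x'$ is a vertex and $r-|S|=i+\kappa+\rho^*$. By (N2), for every ear from $x$ to $Y$ the number of interior edges plus $\rho$ is at most $i+\rho^*+1$. Take $e'\in F-e$. It is adjacent to $x'$ and $y'$, as there is no long link. If $\bar e'\subseteq\bar e$, then (\ref{obs}) gives $Q'=y$, and (N3) gives $i+1+\kappa\le|\bar e'|\le i+\kappa$. So $e'$ has a vertex $z$ off $Q\cup Q'$. Take a path $Z$ avoiding $e'$ from $z$ to a node $b$ of $Q\cup Q'$. As before, $b\notin\{x',y'\}$. If $b\in Q$, let $v$ be the first vertex after $b$, and consider the ear $Q[x,b],Z,z,e',Q[x',v],e,Q'$. If $b=y$, consider the ear $Q,e,y',e',z,Z$. Each violates the bound above.

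\medskip
{\bf Case 2:} $F$ lies in one component $W_0$, and there is $y''\in W_0$ such that some component of $W_0-y''$ meets $F$ and is not adjacent to $y'$. Let $W$ be the union of all components of $W_0-y''$ not adjacent to $y'$. Extend $Q'$ within $W_0$ to a path $Q_1'$ ending at $y''$, containing an edge if possible. Put $F_1=F\cap W$ and $F_2=F\setminus(W+y'')$. Then $(Q,Q_1',F_1)$ is a state, which we index by 1.

If $F_2=\emptyset$, then $\Psi\le\Psi_1$. State 1 is not exceptional, since $|F_1|\ge2$ or $y''$ is an edge.

Let $F_2\ne\emptyset$, and index $(Q,Q',F_2)$ by 2. This state is not exceptional: if an edge of $F_2$ is adjacent to $y'$, then some link passes through it and through an edge of $F_1$. Let $\delta=|F\cap\{y''\}|$. The set $A_1\cap A_2$ lies in $Q+y''$, and $Q_1'$ contains an edge if $y''\in A_1$ or $\delta=1$. So $|A_1\cap A_2|\le i_1-\delta+\kappa$. As in Case 1,
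\[
\Psi\le\Psi_1+\Psi_2-|A\setminus(A_1\cup A_2)|.
\]
If state 1 is exceptional, then $Q_1'=y,y''$ and $y''$ is a vertex of the edge in $F_1$. By the choice of $Q_1'$, no edge of $F_2$ contains $y''$. So $y''\in A\setminus(A_1\cup A_2)$, and $\Psi\le0$ in all cases.

\medskip
{\bf Case 3:} otherwise. Let $x''$ be the second node of a link through an edge of $F$. By Menger's theorem, $(Q+x'',Q',F-x'')$ is a state. Its set $A'$ is contained in $A$, unless $x''$ is an edge outside $F$, in which case $A'\subseteq A+x'$ and $i$ grows. So $\Psi$ does not decrease.

We are done unless the new state is exceptional and $A'=A$. Then $F=\{x'',e\}$ and $\bar x''\subseteq\bar e$. By (\ref{obs}), $Q'=y$. So $e$ meets $Y$, $x$ is an edge, and $x'\in\bar x''\subseteq e$. Let $x'',z,e,y$ be a link of the new state. Applying (N3) to the ear $Q,e,z,x'',y$ gives $\phi(i+2)\le|\bar x''|\le|A|$.
\end{proof}

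\subsection{Bridges of a longest cycle}

Let $k\le2r$, and let $C$ be a longest cycle of $I$, with $c\le2r-1$ edges. If an ear of a bridge of $C$ joins $u$ and $v$, then both arcs of $C$ between $u$ and $v$ are at least as long as the ear. We say that a bridge $D$ has {\em type} $(i,\sigma)$ in each of the following cases.

\smallskip
(T1) $\sigma=2$ and $D$ has an ear with $i$ interior edges; or $\sigma=3$ and both ends of such an ear are edges.

(T2) $i\ge2$, and there are a set $T$ of $\sigma\ge3$ attachments and $u_0\in T$ such that $T-u_0$ is contained in each of two distinct edges of $D$, and $u_0$ is joined to each node of $T-u_0$ by an ear with $i$ interior edges.

(T3) $i\ge2$, and $D$ has a path with $i$ edges from $f$ to $e$, where $S_f\ne S_e$ and $|S_f|\ge|S_e|=\sigma-1\ge2$.

\begin{lemma}\label{dens}
Let $D$ be a bridge of $C$ with $m(D)\ge2$, and let $\psi(j)=j+\gamma(j)$ with $\gamma$ admissible. If $\psi(i)\le r+1-\sigma$ for every type $(i,\sigma)$ of $D$, then $\psi(m(D))\le p(D)$.
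\end{lemma}

\begin{proof}
Choose an edge $f$ of $D$ with $S=S_f$ as large as possible. If $|S|\le1$, apply Lemma~\ref{net} with $Y=C-x$. For $S=\{x\}$ take $\phi=\psi$. For $S=\emptyset$ take any attachment $x$ and $\phi=\psi+1$. The hypotheses follow from (T1).

Let $|S|\ge2$. Then every path from $f$ through $D$ to $C$ extends to an ear. We claim that $\psi(m(W)+1)\le p(W)$ for each component $W$ of $D-f$ containing an edge. Summing over $W$ then proves the lemma.

If $m(W)\ge2$, apply Lemma~\ref{net} with $x=f$, $Y=C$ and $\phi(j)=\psi(j+1)$. Condition (N1) follows from (T1). Condition (N2) follows from (T1) or (T2), where $u_0$ is the end of the ear and $T=S+u_0$. Condition (N3) follows from (T1) or (T3).

If $W$ has a single edge $e$, then $p(W)=r-|S_e|$. For $S_e\ne S$ we use (T1) or (T3) with $i=2$. For $S_e=S$, a vertex of $e\setminus f$ lies in an edge $u_0$ of $C$, so $D$ has type $(2,|S|+1)$ by (T2).
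\end{proof}

Apply Lemma~\ref{rb} to the edges of $\cH$ that consist of vertices of $C$ but are not on $C$. Let $K$ be the union of the edges of the resulting set $R$. Spacing estimates like the first one below are also used in \cite{LL}.

\begin{lemma}\label{types}
Every type $(i,\sigma)$ satisfies $i+\sigma-2\le\min\{t,\ c+1-|K|\}$.
\end{lemma}

\begin{proof}
For the first bound we show $c\ge2(i+\sigma-2)$. This is clear for (T1). For (T2), consecutive nodes of $T$ are at distance at least 4 along $C$, and at least $2i$ next to $u_0$.

For (T3), call two consecutive vertices of $S_f\cup S_e$ {\em mixed} if one is in $S_f$ and the other in $S_e$. There are at least two mixed gaps, and each has at least $i\ge2$ edges. If $S_e\not\subseteq S_f$, at most $|S_f\triangle S_e|-2$ gaps are not mixed, so
\[
c\ge2|S_f\cup S_e|-|S_f\triangle S_e|+2+2(i-2)\ge2(i+\sigma-2).
\]
If $S_e\subset S_f$, we lose 1 in this count and regain it from $|S_f|>|S_e|$.

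For the second bound, assume $K\ne\emptyset$ and orient $C$. Suppose that an ear of order $\nu$ joins $u$ and $v$, and that both arcs $(u,v]$ and $(v,u]$ meet $K$. Let $u^*,v^*$ be their first vertices in $K$, preceded in them by $\alpha$ and $\alpha'$ vertices. We claim that
\begin{equation}\label{ore}
\alpha+\alpha'\ge\nu .
\end{equation}
Go from $u^*$ along $C$ to $v$, through the ear to $u$, and backwards along $C$ to $v^*$. This path has $c-\alpha-\alpha'+\nu$ vertices, including all of $K$. At least $r$ red neighbors of $u^*$ are preceded on it by vertices of $C$, and $v^*$ has at least $r+1$ red neighbors. As $c<2r$, one of these predecessors is a red neighbor of $v^*$. So there is a Berge cycle through all vertices of the path, and (\ref{ore}) follows.

Call an attachment {\em tight} if the next vertex on $C$ lies in $K$. By (\ref{ore}), no ear of positive order joins two tight attachments. We may assume that we have a set $T$ of at least $\sigma$ attachments, at most one of them tight, and $u_0\in T$ joined to each node of $T-u_0$ by an ear of order at least $i-1$. For (T2) this is immediate. For (T3), take $T=S_f+u_0$ if $S_e$ contains a tight vertex $u_0$ and $S_f$ contains none. Otherwise take $T=S_e+u_0$ with $u_0\in S_f\setminus S_e$. For (T1) the case $i=1$, $\sigma=2$ is trivial, and otherwise we use the two ends of the ear; if they are edges, its order is $i+1$, which more than compensates for $|T|=\sigma-1$.

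For $u\in T$, let $\alpha(u)$ count the vertices that precede the first vertex of $K$ in the arc from $u$ (excluded) to the next node of $T$ (included), or all its vertices if it misses $K$. At most one $\alpha(u)$ is zero. If one of the two arcs next to $u_0$ misses $K$, it contributes at least $i-1$. Otherwise apply (\ref{ore}) to $u_0$ and $v$, where $v$ is the tight node of $T-u_0$ if there is one, and the predecessor of $u_0$ if not. In both cases $c-|K|\ge\sum\alpha(u)\ge i-1+\sigma-2$.
\end{proof}

\section{Proof of Theorem~\ref{second}}

\subsection{Three long paths}

Let $\psi_t(j)=j+\Delta\lceil j/t\rceil$. This function is subadditive, and $\psi_t(j+t)=\psi_t(j)+r-1$. By Lemmas~\ref{dens} and~\ref{types},
\begin{equation}\label{br}
p(D)\ge\psi_t(m(D))\quad\text{for every bridge $D$ of a longest cycle with } m(D)\ge2 .
\end{equation}

\begin{lemma}\label{theta}
Let $3\le t\le r-2$. If a bridge of a longest cycle has an ear with at least $t$ interior edges, then $\psi_t(e(\cH)-\epsilon)\le n-2$, and hence $e(\cH)\le M_*+\eta$.
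\end{lemma}

\begin{proof}
The ear $P_1$ and the two arcs $P_2,P_3$ join the same nodes $x,y$. We may assume that their lengths are $(2t,2t,2t)$, $(2t+1,2t+1,2t+1)$ or $(2t,2t,2t+2)$. In the last two cases $\epsilon=1$. In the second case we may assume that $x$ is an edge, and in the others $x$ and $y$ are vertices. No path in $I-P_3$ joins $P_1$ and $P_2$, since it would yield an $x,y$-path longer than $P_1$ and internally disjoint from $P_3$. So every bridge of $P_3$ is a bridge of a longest cycle containing $P_3$. In the first two cases, by symmetry, every bridge of $\{x,y\}$ is a bridge of a longest cycle.

In the first case we sum (\ref{br}) over the bridges of $\{x,y\}$. In the second case a bridge with one edge also satisfies (\ref{br}). The bridge containing the interior of $P_1$ satisfies $p(D)\ge\psi_t(m(D))+1$, by Lemma~\ref{net} with $Y=S=\{y\}$. Summing gives $n-1\ge\psi_t(e(\cH)-1)+1$.

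In the third case let $P=P_3$, with edges $e_1,\dots,e_{t+1}$ in order from $x$. If an edge off $P$ consists of vertices of $P$, then it contains all $t+2\le r$ of them, and we exchange it with $e_1$. So we may assume that no such edge exists. From now on we consider only bridges of $P$ that contain an edge. Those with no edge among their attachments satisfy (\ref{br}).

Let $D$ have attachments $u_1,\dots,u_h$, in order along $P$, of which $b\ge1$ are edges and $s$ are vertices. In a connected graph, the length of a longest path between two nodes satisfies the triangle inequality. Apply this in $D$ to neighbors of $u_1,\dots,u_h$. Since no ear is longer than the segment of $P$ that it spans, every ear $\pi$ satisfies $\|\pi\|+2(h-2)\le\|P[u_1,u_h]\|$. For an ear starting at an edge, with $i$ and $\rho$ as in Lemma~\ref{net}, this says
\[
2i+1+\rho+2(s+b-2)\le\|P[u_1,u_h]\|\le2t+2 .
\]
Call $D$ {\em wide} if $\{u_1,u_h\}$ is $\{e_1,y\}$, $\{x,e_{t+1}\}$ or $\{e_1,e_{t+1}\}$. Put $b'=b-1$ if $D$ is wide, and $b'=b$ otherwise. Considering $s=0$, $s=1$ and $s\ge2$ in turn, we get
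\[
i+s+b\le t+2,\qquad i+b'\le t,\qquad i+\rho+\max\{s,1\}\le t+1 .
\]
If $m(D)\ge2$, apply Lemma~\ref{net} rooted at an edge attachment, with $S$ the set of vertex attachments and $\gamma(j)=\Delta\lceil(j+b')/t\rceil$. It gives
\begin{equation}\label{spare}
p(D)\ge m(D)+1+\Delta\lceil(m(D)+b')/t\rceil .
\end{equation}
If $m(D)=1$, then $p(D)=r-s\ge\Delta+b$, so (\ref{spare}) holds unless $b=1$. In that case call $D$ {\em thin} and redefine $b'=1$; then (\ref{spare}) holds without the term $+1$.

Let $m$ be the total number of edges in the bridges, so that $e(\cH)-1=m+t$. Let $V_0$ be the set of vertices other than $x,y$ that lie in no bridge. Call $e_j$ {\em free} if it is not an attachment. If two edges are free, then $|V_0|\ge r-1$. If one edge is free and (\ref{spare}) holds for some bridge, then $|V_0|\ge r-2$ and we have a spare vertex. In both cases $n-2\ge r-1+\psi_t(m)=\psi_t(m+t)$.

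In the remaining cases we claim that $\sum b'\ge t$. Since $|V_0|\ge t$, this gives $n-2\ge t+m+\Delta\lceil(m+t)/t\rceil$, as required. If one edge is free, then all bridges attached to edges are thin, and the claim is clear. Suppose no edge is free. For each bridge, $b'$ is at least the number of its attachments among $e_2,\dots,e_t$. The inequality is strict for a bridge attached to $e_1$ unless $\{u_1,u_h\}=\{e_1,y\}$, and similarly for $e_{t+1}$. So if the claim fails, one bridge has extreme attachments $e_1,y$ and another has $x,e_{t+1}$. Go from $x$ through the second to $e_{t+1}$, back along $P$ to $e_1$, and through the first to $y$. This path is longer than $P$. It avoids the interior of $P_1$, whose bridge is attached to both $x$ and $y$. This is a contradiction.
\end{proof}

\subsection{The count}

Let $C$, $c$, $R$ and $K$ be as in Section 7.2. If a bridge of $C$ has exactly one edge, then all its vertices lie in edges of $C$. So at most $c(r-2)$ such bridges contain a vertex. Suppose $0<\lambda\le1$ and all types satisfy $i\le\lambda(r+1-\sigma)$. Then Lemma~\ref{dens} with $\psi(j)=j/\lambda$ gives
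\begin{equation}\label{count}
e(\cH)\le|R|+E+\lambda(n-2),\qquad\text{where } E=\tbinom c2+c(r-1).
\end{equation}
Note that $t(n-2)/(r-1)\le M_*+t$ and $E+t<4r^2$. If $k\ge r+10$, then $r\ge10$, $t\ge9$ and $M\ge\binom{k-3}r\ge\binom{r+7}7\ge8r^3$.

{\bf Case 1:} $K\ne\emptyset$. Then $|K|\ge r+2$, so $a=k-|K|\le t-1$. By Lemma~\ref{types} we may take $\lambda=a/(r-1)$. For large $n$, (\ref{count}) gives $e(\cH)<M_*$. So let $k\ge r+10$.

Suppose $a\le3$. The red pairs form a graph on $K$ of minimum degree greater than $t$. By Lemma~\ref{posa}, an $a$-system would give a Berge cycle of length at least $k$. So $e(\cH)\le M$ by Lemma~\ref{clique}.

Suppose $4\le a\le t-1$. Since $k\le2r$, we have $|R|\le\binom{k-a}r\le2^{3-a}M$. By convexity in $a$,
\[
e(\cH)\le\left(2^{3-a}+\frac at\right)M+4r^2\le\left(1-\frac1{2t}\right)M+4r^2\le M .
\]

{\bf Case 2:} $K=\emptyset$ and $t=r-1$. By (\ref{br}), every bridge containing a vertex has $m(D)\le p(D)$. So $e(\cH)\le n+\binom{k-1}2\le M_*+\binom k2$.

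{\bf Case 3:} $K=\emptyset$ and $t\le r-2$. By Lemma~\ref{theta} we may assume that $i\le t-1$ for all types with $\sigma=2$. By Lemma~\ref{types} we may then take $\lambda=(t-1)/(r-2)<t/(r-1)$, which settles large $n$. If $k\ge r+10$, then $r\ge12$ and $c\le2r-3$, so (\ref{count}) gives
\[
e(\cH)\le\left(1-\frac1{(r-2)^2}\right)M+4(r-1)^2 .
\]
This is at most $M$, because $\binom{r+7}7\ge4(r-1)^2(r-2)^2$ for $r\ge12$. \qed

\section{Concluding remarks}

\begin{enumerate}
\item Our results fall short of an exact formula for all $n\ge k>r$ in two ways. For $k\le2r$ the error term $\eta$ remains; we expect that it can be removed when $k\le2r-2$. Also, for $k<\min\{2r+3,r+10\}$ we treat only large $n$, and we do not treat $k\le6$.

\item For $k=2r$ some error term is necessary. Take a complete $r$-graph on $r+1$ vertices, fix $r-1$ of them, and add twins of size 2 on the fixed set. The result is 2-connected, has no Berge cycle longer than $2r-1$, and has $n>M_*$ edges. We do not know whether $\ex(n,2r,r)\le n$ for large $n$.
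\end{enumerate}

\section*{Appendix about ears of order two}

We prove Lemma~\ref{short}(ii) by induction on $m(D)$, and may assume $m(D)\ge4$. Call an edge {\em attached} if it meets $K$; its trace then has at most $r-1$ vertices. A {\em long path} is a path in $D$ with at least four edges. A {\em loop} is a cycle with at least four edges that consists of one vertex of $K$ and nodes of $D$. Since no ear has order 3 or more, a long path between attached edges closes to a loop.

\medskip
{\bf Case 1:} there is no loop. Then no long path joins two attached edges. Each vertex $z$ of an unattached edge lies in some attached edge $\alpha(z)$, because that incidence lies on an ear.

Suppose two unattached edges $f,f'$ share a vertex $v$. Then $\alpha(z)=\alpha(z')$ for all distinct $z\in f-v$ and $z'\in f'-v$. So one attached edge contains $(f\cup f')-v$, which is too large. Thus unattached edges are disjoint.

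If there are two of them, take a shortest path in $D$ between two unattached edges $f,f'$, and let $g$ be the edge after $f$. For $z\in f\setminus g$ the edge $\alpha(z)$ is off the path, so $g$ is its only interior edge. Then $\alpha(z)=\alpha(z')$ for all $z\in f\setminus g$ and $z'\in f'\setminus g$. So two attached edges cover $2r$ vertices of $D$, which is impossible.

Hence a path with four edges has the form $g_1,z_1,g_2,z_2,g_3,z_3,f$, where $f$ is the only unattached edge. Take $z\in f\setminus g_3$. If $z=z_1$, consider the path with edges $g_1,f,g_3,g_2$. Otherwise consider $g_2,g_3,f,g_1$ or $g_1,g_2,f,g_3$ or $g_1,g_2,g_3,f,\alpha(z)$, according as $\alpha(z)$ is $g_1$, $g_2$ or neither. Each is a long path between attached edges. So $D$ has no long path. As $m(D)\ge4$, it has no cycle with three edges either.

Let $f$ have a largest trace. If $f$ misses a vertex of $D$, there is a path $g',v,g,z,f$ with $v\notin f$. Every other vertex of $\bar f$ has a second edge, which can only be $g$. So $\bar f\subsetneq\bar g$, a contradiction. Thus $f$ contains all vertices of $D$.

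Suppose two other edges $g,g'$ share a vertex $z$ of $D$. We may assume $|\bar g'|\ge2$. For each $z'\in\bar g'-z$, all edges other than $f,g'$ have their traces in $\{z,z'\}$, or else we get a long path or a cycle with three edges. As $p(D)\ge3$, there are then two choices for $z'$. So at least two edges have trace $\{z\}$, a contradiction. Therefore $D$ is a star.

\medskip
{\bf Case 2:} there is a loop. Let $\Lambda=y,f_1,z_1,\dots,z_{\ell-1},f_\ell,y$ be a longest one, and let $X=K-y$. A node of $\Lambda-y$ is an {\em entry} if it is joined to $X$ by a path with interior in $D-\Lambda$. An entry exists, and its path extends to an ear in both directions around $\Lambda$. So either $\ell=5$ and $f_3$ is the only entry, or $\ell=4$ and all entries are among $f_2,z_2,f_3$. An entry that is an edge meets $X$.

We first show that for $\ell=4$ the edge $f_2$, and by symmetry $f_3$, is not an entry. Suppose it is. Ears below start in $X\cap f_2$ unless stated otherwise. We have $z_2\notin f_1$, since otherwise $f_2,z_1,f_1,z_2,f_3,z_3,f_4,y$ gives an ear of order 3. As $|\bar f_1|=r-1\ge|\bar f_2|$, some $z\in\bar f_1$ is not in $f_2$.

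Suppose $z\ne z_3$, and take a path avoiding $f_1$ from $z$ to $\Lambda\cup K$. It cannot end in $X$. If it ends at $y$, $z_1$ or $f_2$, we get a longer loop. If it ends at $z_2$, $f_3$ or $z_3$, we get an ear through $z_1,z,z_3$. If it ends at $f_4$, we get an ear through $z_2,z_3,z$. Hence $\bar f_1\setminus f_2=\{z_3\}$, and by counting, $\bar f_2-z_2\subseteq f_1$.

Write $\{f_3,f_4\}=\{g,g'\}$, where $g=f_4$ if $z_2\notin f_4$ and $g=f_3$ otherwise. Then $z_2,z_3\in g'$, and $g$ has a vertex $v\notin\{z_2,z_3,y\}$. Take a path $Z$, possibly trivial, avoiding $g$ from $v$ to $K\cup\{f_2,z_1,f_1,z_3,g',z_2\}$. If $v\in f_1-z_1$, let $Z=v,f_1$. Each possible end of $Z$ yields an ear of order at least 3:
\begin{itemize}
\item for an end in $X$, take $Z,g,z_3,g',z_2,f_2,z_1,f_1,y$;
\item for $y$, $z_1$ or $f_1$, take $f_2,z_2,g',z_3,g,Z$ and continue to $y$;
\item for $f_2$, $z_2$ or $g'$, go from $f_2$ to that end and take $Z,g,z_3,f_1,y$ (here $v\notin f_2$);
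\item for $z_3$, insert $Z$ between $g$ and $z_3$ in $f_2,z_2,f_3,z_3,f_4,y$.
\end{itemize}

So the only entry is the node $b$ opposite $y$ on $\Lambda$, and each half of $\Lambda$ lies on an ear of order 2. A path in $D-b$ between the two halves would give a longer ear. Hence each component $W$ of $D-b$ avoids one half. Consequently no path from $X$ through $W$ to $b$ contains a vertex of $W$.

Suppose $b$ is a vertex. If $W$ is attached to $X$, then a single edge $f$ of $W$ is the only one meeting $X$ and the only one containing $b$. Any other edge of $W$ has a trace larger than $\bar f-b$, and so has a vertex of $W$ outside $f$. That vertex lies on a path in $W$ from $f$ to $y$ with at least two vertices of $W$, which gives a loop longer than $\Lambda$. So $W=\{f\}$ and $\bar f=\{b\}$, and there is just one such $W$. The other components are bridges of $K+b$ with attachments $b,y$, whose ears have order at most 1. Each has at least two vertices, so by part (i) it is a twin of size $r-1$. Thus $m(D)=2j+1$ and $p(D)>j(r-1)$.

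Suppose $b$ is an edge. Then no component $W$ is attached to $X$. The edges of $W$ have traces of size at least $r-1$, while $|b\cap W|\le r-2$. So $m(W)\ge2$ and $p(W)\ge r$. Apply the induction hypothesis to $W+b$, after replacing the vertices of $b$ in other components by new vertices of $K$ and making $K$ complete. If $W+b$ is a star, then $m(W)=2$, since two traces of size at least $r-1$ in an $r$-set intersect. So in all cases $m(W)=2j_W$ and $p(W)\ge j_W(r-1)$ for some $j_W$. Summing over $W$ completes the proof. \qed

\end{document}
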